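\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\fan}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title[The Canonical Divisor of a $T$-Variety]
{A Short Proof of the Canonical Divisor Formula for $T$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the normal variety with a torus action of complexity one
defined by a divisorial fan $\fan$ on a smooth projective curve.
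Petersen and S\"u\ss{} expressed the canonical divisor of $X$ in terms
of the vertices and extremal rays of $\fan$. We derive their formula,
together with the list of prime divisors on which it rests, directly
from the definition of $X$. The prime divisors are the irredundant
inequalities defining the coordinate rings. The coefficients of all
invariant ones follow from the rule for the logarithmic derivative of a
sum. No orbit decomposition, contraction map or toric local model is
needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

On a toric variety, the invariant volume form of the torus has a simple
pole along each invariant prime divisor, and this determines the
canonical class. If the general orbit of the torus has codimension one,
then the quotient curve $Y$ and the finite stabilizers contribute as
well. Petersen and S\"u\ss{} \cite[Theorem 3.21]{PS} showed that in this
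case
\[
K_X=\sum_{(P,v)}\big(\mu(v)K_Y(P)+\mu(v)-1\big)D_{(P,v)}-\sum_\rho D_\rho\,,
\]
where the sums run over the vertices and the extremal rays of a
divisorial fan describing $X$.

For one-dimensional tori, such formulae go back to Watanabe \cite{Wat},
see also \cite{FZ} for surfaces. The version for tori of arbitrary
complexity is recorded in \cite{LS,AIPSV}, and there are extensions to
reductive groups in \cite[Theorem 2.18]{LT} and
\cite[Theorem 5.1]{LanSph}. The proof in \cite{PS} first extracts the
invariant prime divisors from the orbit theory of Altmann and Hausen
\cite{AH}. It then constructs coordinates near each of the two types of
divisor and rewrites a volume form in these coordinates.

This article gives a proof which needs neither the orbit theory nor the
adapted coordinates. Its tools are known. The presentation of the
coordinate ring as an intersection of valuation rings appears in
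\cite{Dem}, \cite{Tim} and \cite[proof of Theorem 2.5]{Lan}, and Kurano
\cite{Kur} used Krull domains to study class groups and canonical
modules of multi-section rings. The good behaviour of logarithmic
differentials at Gauss valuations is familiar from non-archimedean
geometry, cf.\ \cite{Tem}. Our contribution is to observe that these two
ideas, in their most elementary form, prove the whole theorem.

Section 2 fixes the notation and states what we take from the
construction of $T$-varieties. Section 3 contains the proof: we list the
prime divisors and then compute the canonical divisor. Section 4 compares
the argument with the earlier ones.

%%%%%%%%%%%%%%%%%%%%%
\section{T-Varieties}
%%%%%%%%%%%%%%%%%%%%%

We work over an algebraically closed field $k$ of characteristic zero.
Let $M$ and $N$ be dual lattices of rank $n$, let $T=\spec k[M]$, and
let $Y$ be a smooth projective curve with function field $K$. We write
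\[
K[M]=\bigoplus_{u\in M}K\chi^u,\qquad F=\Quot K[M].
\]
For $v\in N_\QQ$, let $\mu(v)$ be the least positive integer with
$\mu(v)v\in N$. The primitive generator of a ray $\rho\subset N_\QQ$ is
denoted by $n_\rho$.

Fix a pointed polyhedral cone $\sigma\subset N_\QQ$. A \emph{polyhedral
divisor} $\D=\sum_{P\in Y}\Delta_P\otimes P$ with tailcone $\sigma$ has
coefficients $\Delta_P$ which are either empty or the sum of a polytope
and $\sigma$, and almost all of them equal $\sigma$. Its \emph{locus} is
$U=\{P\mid\Delta_P\neq\emptyset\}$. Its \emph{degree} is the Minkowski
sum $\deg\D=\sum_P\Delta_P$, which is empty exactly when $U$ is affine.
For every $u\in M$ we define a $\QQ$-divisor on $U$ by
\[
\D(u)=\sum_{P\in U}\min\{\langle u,v\rangle\mid v\text{ a vertex of }\Delta_P\}\cdot P.
\]
If $U=Y$ and $u\in\sigma^\vee$, then
$\deg(\D(u))=\min\langle u,\deg\D\rangle$.

\begin{defn}
The polyhedral divisor $\D$ is \emph{proper} if $\D(u)$ is semiample for
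$u\in\sigma^\vee\cap M$, and big when $u$ lies in the interior of
$\sigma^\vee$. A ray $\rho$ of $\sigma$ is \emph{extremal} if it is
disjoint from $\deg\D$.
\end{defn}

Let $\D$ be proper. Taking degrees, we see that
\begin{equation}\label{eq:deg}
\deg\D\subset\sigma\setminus\{0\}.
\end{equation}
One sets $X(\D)=\spec A$, where
\begin{equation}\label{eq:A}
A=\bigoplus_{u\in\sigma^\vee\cap M}\Gamma\big(U,\CO(\D(u))\big)\chi^u\ \subset\ K[M].
\end{equation}
This is a normal affine $T$-variety with function field $F$
\cite[Theorem 3.1]{AH}.

A \emph{divisorial fan} $\fan$ is a finite set of proper polyhedral
divisors whose coefficientwise intersections give open embeddings
$X(\D)\leftarrow X(\D\cap\D')\rightarrow X(\D')$, inducing the identity
on $F$. Gluing along these maps yields a normal, separated $T$-variety
$X(\fan)$ \cite[\S\S5, 7]{AHS}. These facts, which are needed to state
the theorem, are all that we use from \cite{AH,AHS}.

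By a \emph{vertex} of $\fan$ we mean a pair $(P,v)$ such that $v$ is a
vertex of the coefficient at $P$ of some $\D\in\fan$. The \emph{extremal
rays} of $\fan$ are those of its members.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant divisors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weil divisors}

All valuations in this section have value group $\ZZ$. We begin with a
classical fact on Krull domains, cf.\ \cite[\S12]{Mat}, and include its
proof.

\begin{defn}
Let $X=\spec A$ be a normal variety with function field $F$. A set $V$
of valuations of $F$ \emph{defines} $A$ if
\[
A=\{g\in F\mid \nu(g)\geq0\text{ for all }\nu\in V\}
\]
and each $g\in F^*$ has $\nu(g)=0$ for almost all $\nu\in V$. We call
$\nu\in V$ \emph{redundant} if $V\setminus\{\nu\}$ also defines $A$.
\end{defn}

\begin{lem}\label{lem:krull}
If $V$ defines $A$, then its irredundant members are exactly the
valuations $\ord_D$ of the prime divisors $D\subset X$.
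\end{lem}

\begin{proof}
Suppose that $\ord_D\notin V$. Choose $g$ with a pole along $D$, and let
$\nu_1,\dots,\nu_r$ be the members of $V$ which are negative on $g$. The
valuation ring of $\nu_i$ contains $A$. It does not contain the
localization $\CO_{X,D}$, since a discrete valuation ring is a maximal
proper subring of its fraction field. So there is $s_i\in A$ with
$\ord_D(s_i)=0<\nu_i(s_i)$. For large $m$, the function
$g(s_1\cdots s_r)^m$ then lies in $A$ and has a pole along $D$, which is
absurd.

Thus $\ord_D$ belongs to every defining set, so it is irredundant. All
other members of $V$ are redundant, because the $\ord_D$ define $A$ by
normality.
\end{proof}

For a point $P\in Y$, a vector $v\in N_\QQ$ and a ray $\rho$, consider
the Gauss valuations of $F$ given on $g=\sum f_u\chi^u\in K[M]$ by
\begin{equation}\label{eq:gauss}
\nu_{(P,v)}(g)=\min_{f_u\neq0}\ \mu(v)\big(\ord_Pf_u+\langle u,v\rangle\big),
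\qquad
\nu_\rho(g)=\min_{f_u\neq0}\ \langle u,n_\rho\rangle .
\end{equation}
They are $T$-invariant and pairwise distinct. Their value group is $\ZZ$
by the choice of $\mu(v)$ and $n_\rho$. Each prime element $p$ of the
factorial ring $K[M]$ gives a further valuation $\nu_p$. It vanishes on
the units $f\chi^u$, $f\in K^*$. Hence the ideal $(p)$ is not
homogeneous, and $\nu_p$ is not invariant.

\begin{prop}\label{prop:prime}
The invariant prime divisors of $X=X(\fan)$ are the following:
\begin{enumerate}
\item one divisor $D_{(P,v)}$ with valuation $\nu_{(P,v)}$ for each
vertex $(P,v)$ of $\fan$;
\item one divisor $D_\rho$ with valuation $\nu_\rho$ for each extremal
ray $\rho$ of $\fan$.
\end{enumerate}
The local ring of any other prime divisor is a localization of $K[M]$.
\end{prop}

\begin{proof}
A prime divisor on a normal separated variety is determined by its
valuation, so we may assume that $X=X(\D)$. Let $V$ consist of all
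$\nu_p$, the $\nu_{(P,v)}$ for the vertices of $\D$, and the $\nu_\rho$
for all rays of $\sigma$. For $g\in F$, the inequalities
$\nu_p(g)\geq0$ say that $g=\sum f_u\chi^u\in K[M]$. The remaining ones
say that each nonzero term satisfies $\divisor f_u+\D(u)\geq0$ on $U$
and $u\in\sigma^\vee$. Almost all $\Delta_P$ have $0$ as their only
vertex, so only finitely many members of $V$ are nonzero on a given
$g\neq0$. By \eqref{eq:A}, the set $V$ therefore defines $A$. In view of
Lemma~\ref{lem:krull}, it remains to decide which vertices and rays are
redundant.

We use the following observation. Let $E$ be an integral divisor on $U$,
and let $u\in\sigma^\vee\cap M$ satisfy $u^\perp\cap\deg\D=\emptyset$.
Then either $U$ is affine or $\D(u)$ has positive degree. In both cases
\begin{equation}\label{eq:free}
m\D(u)+E\ \text{ is integral and basepoint free}
\end{equation}
for all sufficiently large and divisible $m$.

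\emph{A vertex $(P,v)$ is irredundant.} Choose $u\in M$ which attains
its minimum on $\Delta_P$ at $v$ alone. Then $u$ is positive on
$\sigma\setminus\{0\}$, so \eqref{eq:free} applies by \eqref{eq:deg}.
It gives a section $f$ of $m\D(u)+P$ with
$\ord_Pf=-m\langle u,v\rangle-1$. For every vertex $v'$ of $\Delta_P$ we
have
\[
\nu_{(P,v')}(f\chi^{mu})=\mu(v')\big(m\langle u,v'-v\rangle-1\big).
\]
Thus, for large $m$, the only member of $V$ which is negative on
$f\chi^{mu}$ is $\nu_{(P,v)}$.

Now let $\rho$ be a ray of $\sigma$, and choose
$u\in\sigma^\vee\cap M$ with $\sigma\cap u^\perp=\rho$.

\emph{If $\rho$ is extremal, it is irredundant.} Pick $e\in M$ with
$\langle e,n_\rho\rangle=-1$. Again \eqref{eq:free} applies, and gives a
nonzero section $f$ of
$m\D(u)+\lfloor\D(e)\rfloor\leq\D(mu+e)$. For large $m$, the weight
$mu+e$ is positive on the other rays of $\sigma$. So the only member of
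$V$ which is negative on $f\chi^{mu+e}$ is $\nu_\rho$.

\emph{If $\rho$ meets $\deg\D$, it is redundant.} Here $U=Y$, and the
minimum of $u$ on $\deg\D$ is zero. Let $v_P$ be a vertex of $\Delta_P$
minimizing $u$. Then $\sum_Pv_P$ lies in $u^\perp\cap\deg\D$, so it
equals $\lambda n_\rho$ with $\lambda>0$ by \eqref{eq:deg}. Since
principal divisors on $Y$ have degree zero,
\[
\lambda\,\nu_\rho(f\chi^w)=\sum_{P\in Y}\frac{\nu_{(P,v_P)}(f\chi^w)}{\mu(v_P)}
\qquad\text{for all }f\in K^*,\ w\in M.
\]
Applied to each term of $g\in K[M]$, this shows that the vertex
inequalities imply $\nu_\rho(g)\geq0$.
\end{proof}

\subsection{The canonical divisor}

We need the usual module of logarithmic forms at the generic point of a
divisor, described without coordinates.

\begin{lem}\label{lem:log}
Let $D$ be a prime divisor on a normal variety $W$ of dimension $r$. Let
$L_D\subset\Omega_{k(W)/k}$ be the $\CO_{W,D}$-module generated by all
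$dg/g$ with $g\in k(W)^*$. Then $L_D$ is free of rank $r$, and the wedge
product of any $r$ elements which generate it has order $-1$ along $D$.
\end{lem}

\begin{proof}
Both $W$ and $D$ are smooth at a general point of $D$. Take local
parameters $x_1,\dots,x_r$ there with $D=\{x_1=0\}$. The forms
$dx_1/x_1,dx_2,\dots,dx_r$ lie in $L_D$, as $dx_i=x_i\cdot dx_i/x_i$.
They form a basis: writing $g=x_1^as$ with a unit $s\in\CO_{W,D}$, we get
$dg/g=a\,dx_1/x_1+ds/s$, where $ds/s$ is regular. Their wedge product
has order $-1$. Any other $r$ generators differ from this basis by an
invertible matrix over $\CO_{W,D}$.
\end{proof}

In particular, $L_P=\CO_{Y,P}\cdot dt/t$ for a local parameter $t$ at
$P\in Y$.

\begin{thm}[Petersen--S\"u\ss]\label{thm:canonical}
Let $\fan$ be a divisorial fan on $Y$, and let $K_Y=\sum_PK_Y(P)\,P$ be
a canonical divisor of $Y$. Then
\[
K_X=\sum_{(P,v)}\big(\mu(v)K_Y(P)+\mu(v)-1\big)D_{(P,v)}-\sum_\rho D_\rho
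\]
is a canonical divisor of $X=X(\fan)$. Here $(P,v)$ runs over the
vertices and $\rho$ over the extremal rays of $\fan$.
\end{thm}

\begin{proof}
Write $K_Y=\divisor\omega_Y$. For a basis $e_1,\dots,e_n$ of $M$, put
$\theta_i=d\chi^{e_i}/\chi^{e_i}$. As in \cite{PS}, we compute the
divisor of
\[
\omega=\omega_Y\wedge\theta_1\wedge\dots\wedge\theta_n.
\]
The forms $\omega_Y,\theta_1,\dots,\theta_n$ are a basis of
$\Omega_{K[M]/k}$. By Proposition~\ref{prop:prime}, the order of
$\omega$ along every non-invariant prime divisor is therefore zero.

Let $D$ be $D_{(P,v)}$ or $D_\rho$; in the second case choose $P\in Y$
arbitrarily. Then $\CO_{Y,P}\subset\CO_{X,D}$. Let $t$ be a local
parameter at $P$. For a nonzero $g=\sum f_u\chi^u\in K[M]$ we have
\begin{equation}\label{eq:key}
\frac{dg}{g}=\sum_{f_u\neq0}\frac{f_u\chi^u}{g}
\left(\frac{df_u}{f_u}+\frac{d\chi^u}{\chi^u}\right).
\end{equation}
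Each factor $f_u\chi^u/g$ lies in $\CO_{X,D}$, because $\ord_D(g)$ is
the minimum of the orders of the terms of $g$. Moreover,
$df_u/f_u\in\CO_{Y,P}\cdot dt/t$, and $d\chi^u/\chi^u$ is an integral
combination of the $\theta_i$. As every element of $F^*$ is a quotient
of two such $g$, the forms $dt/t,\theta_1,\dots,\theta_n$ generate
$L_D$. By Lemma~\ref{lem:log}, their wedge product has order $-1$ along
$D$.

Write $\omega_Y=\varphi\,dt/t$, so that $\ord_P\varphi=K_Y(P)+1$. We
have shown that
\[
\ord_D\omega=\ord_D\varphi-1.
\]
By \eqref{eq:gauss}, this equals $\mu(v)(K_Y(P)+1)-1$ for $D=D_{(P,v)}$
and $-1$ for $D=D_\rho$.
\end{proof}

\begin{ex}
Let $Y=\PP^1$ with coordinate $t$, let $N=\ZZ$ and $\sigma=\QQ_{\geq0}$,
and take $\D=[\frac1m,\infty)\otimes\{0\}$ with $m\geq1$. Then
$A=k[x,y]$ with $x=\chi$ and $y=\chi^m/t$. We have
$D_{(0,1/m)}=\{x=0\}$ and $D_{(\infty,0)}=\{y=0\}$. The ray $\sigma$
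meets $\deg\D$, and indeed its valuation is centred at the origin. For
$\omega_Y=dt$ one finds
\[
\omega=dt\wedge\frac{d\chi}{\chi}=x^{m-1}y^{-2}\,dx\wedge dy,
\]
in agreement with Theorem~\ref{thm:canonical}.
\end{ex}

\begin{rmk}
No step of this section uses the characteristic of $k$. The proof
therefore also applies, over any algebraically closed field, to the
varieties $X(\D)$ constructed in \cite[Theorem 4.3]{Lan}.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing the proof with earlier ones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Prime divisors}
In \cite[Proposition 3.13 and Corollary 3.17]{PS}, the invariant prime
divisors are first found on the relative spectrum $\widetilde X$ of
$\bigoplus_u\CO(\D(u))$. This uses the orbit decomposition of the fibres
of $\widetilde X\to U$ from \cite[7.11]{AH}, extended to non-closed
points. Then \cite[10.1]{AH} decides which divisors are contracted by
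$\widetilde X\to X$. The treatment in \cite{LT} is set within Timashev's
classification of invariant valuations and invariant subvarieties.
Proposition~\ref{prop:prime} replaces these structure theorems by
Lemma~\ref{lem:krull} and two facts on curves: divisors of large degree
are basepoint free, and principal divisors have degree zero.

\subsection{Principal divisors}
The orders of $f\chi^u$ along the invariant divisors are computed in
\cite[Proposition 3.14]{PS} by reducing to two model charts and finding
generators of their coordinate rings. Here this step disappears. The
divisors are obtained from their valuations, so the orders are given by
\eqref{eq:gauss}.

\subsection{The volume form}
The proof of \cite[Theorem 3.21]{PS} treats the two types of divisor
separately. It adapts the lattice basis to each divisor, and builds a
local parameter for $D_{(P,v)}$ from a B\'ezout identity. One can also
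argue from the toric formula, since $\widetilde X$ is toroidal
\cite{KKMS,LS}. That route requires the toric local models, and it still
requires the list of contracted divisors. Identity \eqref{eq:key} handles
both types at once, on $X$ itself and in any basis of $M$. It needs no
explicit local equation of $D$ and no description of its function field.

\end{document}
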